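\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sdr}{\mathcal{S}\mathrm{DR}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Chb}{\mathrm{Ch}_b(\mathrm{Fre})}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Relative de Rham Theory for Singular Nash Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aizenbud and Carmeli identified the Schwartz relative de Rham complex $\Sdr(\phi)$ of a Nash submersion $\phi\colon X\to Y$ with the Schwartz sections of $\phi_!\RR_X$, and proved that its cohomology is Hausdorff. We treat arbitrary Nash maps. If the complexified critical locus has codimension $c$, then the two complexes have the same cohomology in degrees below $c-1$, and the cohomology of $\Sdr(\phi)$ is Hausdorff in degrees below $c$. If the complexified fibers have isolated singularities, it is Hausdorff in all degrees. We show that all three statements are optimal. In particular, Hausdorffness fails for general Nash maps, even proper ones.
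\end{abstract}

\tableofcontents

\section{Introduction}

Schwartz sections of Nash bundles form Fr\'echet spaces, so the cohomology of a complex built from them carries a topology. This topology is Hausdorff exactly when the differentials have closed images, that is, when the solvability of the corresponding equations can be tested against tempered distributions.

For the relative de Rham complex of a Nash submersion $\phi\colon X\to Y$, Aizenbud and Carmeli \cite{AC} proved Hausdorffness and expressed the complex in terms of the constructible sheaf $\phi_!\RR_X$. Both the complex and the sheaf make sense for every Nash map. The submersion hypothesis, on the other hand, is restrictive: it excludes, for example, every function on a compact manifold.

In this paper, we determine how much of their theorem holds in the presence of critical points. The answer is expressed by two numbers, the codimension of the critical locus and the dimension of its intersections with the fibers. We obtain optimal bounds in terms of each of them.

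\subsection{Main Results}

Let $\mathrm{D}_c(Y,\RR)$ be the bounded derived category of semi-algebraically constructible sheaves on a Nash manifold $Y$. We write $\Sc\colon \mathrm{D}_c(Y,\RR)\to\Chb$ for the functor of Schwartz sections constructed in \cite{AC}. Its values are bounded Fr\'echet complexes, with morphisms taken up to continuous homotopy.

Let $\phi\colon X\to Y$ be a Nash map, with $n=\dim X$ and $m=\dim Y$. We denote its components in a chart of $Y$ by $\phi_1,\dots,\phi_m$. The \emph{Schwartz relative de Rham complex} of $\phi$ has terms
\[
\Sdr^p(\phi):=\operatorname{coker}\Big(\Sc(X,\phi^*\Omega^1_Y\otimes\Omega_X^{p-1})\xrightarrow{\ \wedge\ }\Sc(X,\Omega^p_X)\Big),
\]
and its differential is induced by $d$. For a submersion this is the complex of \cite{AC}.

For $x\in X$, let $\hO_x$ be the ring of formal power series at $x$, and let $\fm_x$ be its maximal ideal. Let $J_x\subseteq \hO_x$ be the ideal generated by the $m\times m$ minors of the Jacobian matrix of $\phi$, so that $J_x=0$ if $n<m$. Set
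\[
c(\phi):=\min_{x\in X}\operatorname{ht}J_x,
\qquad
\sigma(\phi):=\max_{x\in X}\dim\hO_x\big/\big(J_x+\fm_{\phi(x)}\hO_x\big).
\]
Here the unit ideal has height $\infty$, and the zero ring has Krull dimension $-1$. After complexifying $\phi$ near the points of $X$, the number $c(\phi)$ is the codimension of the critical locus, and $\sigma(\phi)$ is the largest dimension of its intersection with a fiber. Submersions are the maps with $c=\infty$, or equivalently $\sigma=-1$.

We call a $p$-form $\omega$ on $X$ \emph{formally trivial} if, for every $x\in X$, its Taylor series $\widehat\omega_x$ belongs to
\[
d\hOm_x^{p-1}+\sum_i d\phi_i\wedge\hOm_x^{p-1}\quad\text{when }p\ge1,
\qquad\qquad
\phi^*\hO_{\phi(x)}\quad\text{when }p=0.
\]
For a cocycle of $\Sdr(\phi)$, this property depends only on its cohomology class.

\begin{introthm}[Main Theorem]\label{main}
Let $\phi\colon X\to Y$ be any Nash map and let $c=c(\phi)$. Then $\Sdr(\phi)$ is a complex of Fr\'echet spaces, and there is a morphism
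\[
\kappa\colon \Sc(\phi_!\RR_X)\to\Sdr(\phi)\quad\text{in }\Chb
\]
such that the following hold.
\begin{enumerate}
\item For $p<c-1$, the map $H^p(\kappa)$ is an isomorphism of topological vector spaces. For $p=c-1$ it is a closed embedding, whose image consists of the formally trivial classes.
\item For $p<c$, the space $H^p(\Sdr(\phi))$ is Hausdorff.
\item If $\sigma(\phi)\le0$, then $H^p(\Sdr(\phi))$ is Hausdorff for every $p$.
\end{enumerate}
\end{introthm}

We assume neither properness nor any condition at infinity. The maps in (3) are the maps of \emph{finite singularity type}. They include Morse functions and, more generally, maps whose fibers are complete intersections of dimension $n-m$ with isolated singularities. The germs that fail this condition form a set of infinite codimension (see \cite{Tou}).

It is natural to expect Hausdorffness in all degrees with no hypothesis on $\phi$. This is false, and in fact none of the bounds in Theorem~\ref{main} can be improved.

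\begin{introthm}\label{sharp}
Let $c\ge1$ be an integer.
\begin{enumerate}
\item There is a polynomial function $\phi$ with $c(\phi)=c$ for which $H^{c-1}(\kappa)$ is not onto.
\item There is a proper Nash map $\phi$ with $c(\phi)=c$ for which $H^c(\Sdr(\phi))$ is not Hausdorff.
\item There is a polynomial map $\phi\colon\RR^9\to\RR^{12}$, with integer coefficients and with $\sigma(\phi)=1$, for which $H^1(\Sdr(\phi))$ is not Hausdorff.
\end{enumerate}
\end{introthm}

The last example has $c(\phi)=0$. Since $H^0$ is always Hausdorff, the optimal range of degrees is thus known for every value of $c$. Optimality here refers to the class of all Nash maps. We do not determine the best bounds for special classes, such as flat maps.

Already in relative dimension one, the main theorem has a concrete consequence.

\begin{introcor}\label{jacobian}
Let $\phi\colon\RR^{m+1}\to\RR^m$ be a polynomial map such that the maximal minors of its Jacobian matrix have no common factor. Then the vector field
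\[
g\longmapsto\det\frac{\partial(g,\phi_1,\dots,\phi_m)}{\partial(x_0,\dots,x_m)}
\]
has closed image as an operator on $\Sc(\RR^{m+1})$.
\end{introcor}

\subsection{Related Work}

The closest work is \cite{AC}, which extends the results of \cite{AG10,Pre}. It treats the case $c=\infty$, where it gives a homotopy equivalence between the two complexes. We use it as an input, for the projection $X\times Y\to Y$.

Kashiwara and Schapira \cite{KS} proved a direct image theorem for the Whitney functor which allows singular maps. It is formulated through the transfer module of $D$-module theory, and so concerns a different complex from $\Sdr(\phi)$. Our Proposition~\ref{completed} is a Schwartz counterpart of that theorem, and we do not regard it as new. The device of completing along a closed embedding is familiar from algebraic de Rham cohomology \cite{Har}.

For holomorphic germs, relative de Rham cohomology was studied by Brieskorn \cite{Bri} and Greuel \cite{Gre} in the case of isolated singularities. A relative Poincar\'e lemma in a range governed by the codimension of the critical locus is due to Malgrange \cite{Mal77}; see also \cite{Sai}, and \cite{Bon} for polynomial forms. The order by order construction of \S\ref{sec:symbols} is a version of the Godbillon--Vey algorithm used by Malgrange. For smooth germs, degree zero was considered by Moussu and Tougeron \cite{MT}, and functions of finite codimension by Roche \cite{Roc}. Theorem~\ref{main} concerns global Schwartz forms and the topology of their cohomology, for a target of any dimension.

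For bundle maps, our division theorem is a Schwartz version of Malgrange's theorem on closed ideals \cite{Mal66}. Its proof follows the method of Bierstone and Milman \cite{BM}, namely Hironaka's formal division with parameters along strata. Their closedness theorems for modules over rings of composite functions are the $C^\infty$ model for Proposition~\ref{high}. Pseudo-inverses are used to prove closedness in \cite{AC} as well. Finally, the effect of small divisors on constant coefficient operators on tori is classical \cite{GW}. The point of Theorem~\ref{sharp}(2) is that such an operator occurs inside the relative de Rham complex of an algebraic map.

\subsection{Outline of the Proof}

\subsubsection{Division}
The analytic input is Theorem~\ref{division}. For a class of operators $L$ that includes all Nash bundle maps, it says that $Lu=v$ has a Schwartz solution as soon as it has a formal solution at each point. The latter is a closed condition on $v$.

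\subsubsection{The Comparison Map}
Let $W$ be the complex of jets, along the graph of $\phi$, of Schwartz relative forms on $X\times Y\to Y$. By \cite{AC}, it computes $\Sc(\phi_!\RR_X)$. Restriction to the graph maps $W$ onto $\Sdr(\phi)$, and this defines $\kappa$. We filter the kernel by the order of vanishing along the graph. The graded complexes are Koszul complexes, which are formally exact in degrees below $c$. Division then shows that the kernel is exact in these degrees and has closed coboundaries in degree $c$.

\subsubsection{Isolated Singularities}
If $\sigma\le 0$ then $c>n-m$, so only the degrees $p>n-m$ remain. In these degrees the relative forms are supported on the critical locus, which has finite fibers over $Y$. This allows us to apply the division theorem to the de Rham differential itself.

\subsubsection{Optimality}
The non-Hausdorff examples are maps of the form $(x,z)\mapsto(z,\tau(x,z))$, with $\tau$ of degree at most one in $z$. The terms linear in $z$ of the relative de Rham differential form a system of differential equations in $x$. We choose $\tau$ so that this system has small divisors, or approximate solutions with exponentially small errors.

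\section{Schwartz Sections and Taylor Series}

In this section we fix notation and collect standard facts. Nash manifolds are Hausdorff and of pure dimension. Their open and closed subsets are taken to be semi-algebraic. We refer to \cite{BCR} for semi-algebraic geometry. For a Nash bundle $E$, we denote by $\widehat E_x$ the $\hO_x$-module of formal sections at $x$.

\subsection{Schwartz Sections}

Let $E$ be a Nash bundle on a Nash manifold $M$. We use the following properties of the Fr\'echet space $\Sc(M,E)$. For the first two see \cite[\S5]{AG08}. The third is Borel's lemma, \cite[Lemmas B.0.8 and B.0.9]{AG13}.
\begin{enumerate}
\item[(S1)] For $U\subseteq M$ open, extension by zero identifies $\Sc(U,E)$ with the closed subspace of sections that are flat on $M\setminus U$.
\item[(S2)] Nash differential operators and tempered functions act continuously on Schwartz sections. Every finite open cover admits a tempered partition of unity.
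\item[(S3)] Let $A\subseteq M$ be a closed Nash submanifold with conormal bundle $N^*$. The filtration of $\Sc(M,E)/\Sc(M\setminus A,E)$ by the order of vanishing along $A$ is separated and complete, and its graded pieces are $\Sc(A,E\otimes\operatorname{Sym}^kN^*)$.
\end{enumerate}
In particular, if $M$ has Nash coordinates $(a,w)$ and $A=\{w=0\}$, then Taylor expansion in $w$ maps $\Sc(M)$ onto $\Sc(A)[[w]]$.

\subsection{Criteria for Hausdorffness}

\begin{lem}\label{formalclosed}
A continuous linear map between at most countable products of copies of $\RR$ has closed image. In particular, the formally trivial forms are a closed subspace of $\Sc(X,\Omega^p_X)$.
\end{lem}

\begin{proof}
Such a map is the transpose of a linear map $T$ between direct sums of copies of $\RR$, so its image is the annihilator of $\ker T$. The second claim follows because $\omega\mapsto\widehat\omega_x$ is continuous for the product topology on power series.
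\end{proof}

\begin{lem}\label{openmap}
Let $\alpha\colon A\to B$ be a continuous map of Fr\'echet complexes. If $H^p(\alpha)$ is injective and has closed image, then it is a topological embedding. If moreover $H^p(A)$ is Hausdorff, then so is $H^p(B)$.
\end{lem}

\begin{proof}
Let $N$ be the space of cocycles of $B^p$ whose class lies in the image. It is closed, hence Fr\'echet. The map $(\alpha,d)\colon Z^p(A)\oplus B^{p-1}\to N$ is onto, hence open. Therefore $H^p(A)\to N/dB^{p-1}$ is a homeomorphism. If $H^p(A)$ is Hausdorff, then $\{0\}$ is closed in the closed subspace $N/dB^{p-1}$ of $H^p(B)$.
\end{proof}

\section{A Division Theorem}

Let $L\colon E\to F$ be a Nash differential operator on $M$. We say that $v\in\Sc(M,F)$ is \emph{formally in the image} of $L$ if $\widehat v_z\in L\widehat E_z$ for all $z\in M$. In this section we give a condition on $L$ under which every such $v$ belongs to $L\,\Sc(M,E)$.

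\subsection{Formal Pseudo-Inverses}

Let $R$ be a commutative ring, and let $s$ and $y$ be finite, possibly empty, tuples of variables. A map $R[[s,y]]^{a}\to R[[s,y]]^{b}$ is \emph{row-finite} if each coefficient of the output is a fixed finite $R$-linear combination of coefficients of the input. Such a map acts on series with coefficients in any $R$-module. This action is natural in the module and respects composition.

\begin{lem}\label{pseudo}
Let $R$ be a domain with fraction field $k$, and let
\[
L=(P,Q)\colon R[[s,y]]^{a}\oplus R[[s,y]]^{a'}\to R[[s,y]]^b.
\]
Assume that $P$ is a matrix of differential operators in $\partial_y$ with coefficients in $R[[s,y]]$, that $Q$ is a matrix over $R[[s,y]]$, and that the cokernel of $Q|_{s=0}$ over $k[[y]]$ is finite-dimensional. Then there are $0\ne h\in R$ and a row-finite map $G$ over $R_h=R[1/h]$ such that $LGL=L$.
\end{lem}

\begin{proof}
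Choose $j\ge1$ such that $(y)^j$ kills the cokernel of $Q|_{s=0}$. Give each variable of $y$ weight $1$ and each variable of $s$ weight $j+1$. Order the monomial vectors $\mu=s^\alpha y^\beta e_i$ by weight, and then lexicographically. This order is compatible with multiplication by monomials, and every $\mu$ has finitely many predecessors.

Let $\mathcal D$ be the set of those $\mu$ for which there is a vector $u_\mu$ over $k[[s,y]]$ with
\begin{equation}\label{leading}
Lu_\mu=\mu+\text{later terms}.
\end{equation}
By truncation, each $u_\mu$ can be taken polynomial. We now choose these vectors with a common denominator.

If $|\beta|=j$, there is a polynomial vector $w$ with $Qw\equiv y^\beta e_i$ modulo $(s)+(y)^{j+1}$. The error has weight greater than $j$. Since $Q$ commutes with all monomials, the monomial multiples of these finitely many vectors $(0,w)$ provide $u_\mu$ for every $\mu$ with $|\beta|\ge j$.

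There remain finitely many pairs $(\beta,i)$ with $|\beta|<j$. As $L$ commutes with $s$, the set $\mathcal D$ is stable under multiplication by monomials in $s$. By Dickson's lemma, its elements with $|\beta|<j$ are the multiples $s^\alpha\mu_0$ of finitely many $\mu_0\in\mathcal D$. For each of them we choose one such expression and take $u_\mu=s^\alpha u_{\mu_0}$.

In both cases, $u_\mu=\nu u_{\mu_0}$, where $\mu=\nu\mu_0$ and $\mu_0$ belongs to a fixed finite set. Hence all the $u_\mu$ are defined over a single ring $R_h$, and their orders of vanishing tend to infinity with $\mu$.

Put $b_\mu=Lu_\mu$ for $\mu\in\mathcal D$ and $b_\mu=\mu$ otherwise. By \eqref{leading}, every $v\in R_h[[s,y]]^b$ has a unique expansion $\sum_\mu\gamma_\mu(v)b_\mu$, and $\gamma_\mu(v)$ is an $R_h$-linear combination of the coefficients of $v$ at the monomials up to $\mu$. Thus
\[
Gv:=\sum_{\mu\in\mathcal D}\gamma_\mu(v)u_\mu
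\]
is row-finite, and $v-LGv$ involves only monomials outside $\mathcal D$. If $v$ is in the image of $L$, then so is $v-LGv$. The first monomial of a non-zero element of that image lies in $\mathcal D$, so $v-LGv=0$.
\end{proof}

\subsection{Division of Schwartz Sections}

\begin{thm}\label{division}
Let $M=N\times B$ be a product of Nash manifolds, with projection $\pi\colon M\to B$. Let $L=(P,Q)\colon E\oplus E'\to F$, where $P$ is a Nash differential operator which differentiates only along $N$, and $Q$ is a map of Nash bundles. Assume that
\begin{equation}\label{finite}
\dim_\RR\ \widehat F_z\big/\big(Q\widehat E'_z+\fm_{\pi(z)}\widehat F_z\big)<\infty\qquad\text{for all }z\in M.
\end{equation}
Then every $v\in\Sc(M,F)$ which is formally in the image of $L$ belongs to $L\,\Sc(M,E\oplus E')$.
\end{thm}

\begin{proof}
Let $b$ be the rank of $F$, and let $\Sigma\subseteq M$ be the closed set where $Q$ is not onto. By \eqref{finite}, the $b\times b$ minors of the restriction of $Q$ to a fiber of $\pi$ generate, at each point, an ideal containing a power of the maximal ideal. So $\Sigma$ meets every fiber in a discrete, hence finite, set.

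On $M\setminus\Sigma$, the map $Q$ has Nash right inverses on the members of a finite cover, so it is onto on Schwartz sections by (S2). By (S1), it therefore suffices to prove the following claim for $Z=\Sigma$.

\smallskip
\emph{For every closed $Z\subseteq\Sigma$ and every $v$ formally in the image of $L$, there is a Schwartz section $u$ such that $v-Lu$ is flat on $Z$.}
\smallskip

We argue by induction on $e=\dim Z$, starting from the empty set. Since $\pi|_Z$ has finite fibers, it is generically an immersion on the $e$-dimensional strata of $Z$. By cell decomposition, there is a closed $Z'\subseteq Z$ with $\dim Z'<e$ such that $Z\setminus Z'$ is a finite disjoint union of relatively open pieces $A$ of the following form. The piece $A$ lies in a product chart that trivializes the bundles, and it is the graph of a Nash map over a connected open subset of $\RR^e$, whose coordinates $a$ are among the coordinates of $B$. Subtract this Nash map from the remaining coordinates. We obtain coordinates $(a,s,y)$ on an open set $U\supseteq A$ in which
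\[
A=\{s=y=0\},\qquad \pi(a,s,y)=(a,s),
\]
and $L$ involves only the derivatives $\partial_y$.

Let $R$ be the domain of Nash functions on $A$, with fraction field $k$. Taylor expansion in $(s,y)$ turns $L$ into an operator over $R[[s,y]]$. Fix a point of $A$. Ranks of matrices can only drop under evaluation at this point, so \eqref{finite} bounds the dimension of the cokernel of $Q|_{s=0}$ over $k[y]/(y)^i$ independently of $i$. By Nakayama's lemma, its cokernel over $k[[y]]$ is finite-dimensional. Lemma~\ref{pseudo} now provides $h$ and $G$. Do this for every piece, add the zeros of $h$ to $Z'$, and remove them from $A$. The set $Z'$ is still closed and of dimension less than $e$. Removing the closed set $Z\setminus A$ from $U$, we may also assume that $U\cap Z=A$.

By the inductive hypothesis, we may assume that $v$ is flat on $Z'$. Then $v$ is a Schwartz section on $M\setminus Z'$, in which every piece $A$ is a closed submanifold. By (S2) and (S3), its Taylor expansion along $A$ is an element
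\[
v_A\in\Sc(A)[[s,y]]^b.
\]
As $\Sc(A)$ is an $R_h$-module, $Gv_A$ is defined and has coefficients in $\Sc(A)$.

For $a\in A$, take a formal solution of $Lu=v$ at $a$ and restrict it to the slice where the first group of coordinates equals $a$. This commutes with $L$, and gives a vector $w$ over $\RR[[s,y]]$ with $v_A(a)=Lw$, where $R_h$ acts on $\RR$ by evaluation at $a$. Hence
\[
(LGv_A)(a)=LGLw=Lw=v_A(a).
\]
So $LGv_A=v_A$. By (S3), the series $Gv_A$ is the expansion of a Schwartz section $u_A$ on $U$. Its extension by zero is flat on $Z\setminus A$. Therefore $v-L\sum_Au_A$ is flat on $Z$.
\end{proof}

When $N$ is a point, condition \eqref{finite} is automatic. Together with Lemma~\ref{formalclosed}, this gives the following.

\begin{corl}\label{bundle}
Let $Q$ be a map of Nash bundles. The image of $Q$ on Schwartz sections consists of the sections that are formally in its image, and is closed. In particular, $\Sdr(\phi)$ is a complex of Fr\'echet spaces for every Nash map $\phi$.
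\end{corl}

\section{Relative de Rham Theorem for Singular Maps}

In this section we prove Theorem~\ref{main}. Throughout, $\phi\colon X\to Y$ is a Nash map and $c=c(\phi)$.

\subsection{Completion Along the Graph}

We use the theorem of Aizenbud and Carmeli in the following form.

\begin{thm}[\cite{AC}]\label{ACthm}
The functor $\Sc\colon\mathrm D_c(Y,\RR)\to\Chb$ is triangulated, and its values have Hausdorff cohomology. For a Nash submersion $\pi\colon M\to Y$ and open sets $U\subseteq M$, there are isomorphisms $\Sc(\pi_!\RR_U)\simeq\Sdr(\pi|_U)$, compatible with extension by zero.
\end{thm}

The compatibility holds because these isomorphisms are the values on $U$ of one isomorphism of cosheaves on $M$, the local relative de Rham theorem of \cite[\S5.3]{AC}.

Let $\pi\colon X\times Y\to Y$ be the projection, $\Gamma$ the graph of $\phi$, and $U$ its complement. Define a Fr\'echet complex
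\[
W:=\Sdr(\pi)/\Sdr(\pi|_U),
\]
and denote its differential by $D$.

\begin{prop}\label{completed}
There is a morphism $\Sc(\phi_!\RR_X)\to W$ in $\Chb$ which is bijective on cohomology.
\end{prop}

\begin{proof}
Apply $\Sc\circ\pi_!$ to the triangle $\RR_U\to\RR_{X\times Y}\to\RR_\Gamma$, and note that $\pi_!\RR_\Gamma=\phi_!\RR_X$. By Theorem~\ref{ACthm}, this identifies $\Sc(\phi_!\RR_X)$ with the cone of the injection $\Sdr(\pi|_U)\to\Sdr(\pi)$. The projection from the cone to the quotient is a continuous quasi-isomorphism.
\end{proof}

Let $W^q_k\subseteq W^q$ consist of the jets vanishing to order at least $k$ along $\Gamma$. By (S3), this filtration is separated and complete, and
\[
W^q_k/W^q_{k+1}=\Sc(X,E^q_k),\qquad E^q_k:=\Omega^q_X\otimes\operatorname{Sym}^k\phi^*\Omega^1_Y.
\]
We refer to the image of an element of $W_k^q$ in this quotient as its \emph{symbol}. Let $t$ be coordinates on a chart of $Y$, and put $s_i=t_i-\phi_i$. Over this chart, elements of $W$ are power series in $s$ whose coefficients are forms on $X$, and
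\begin{equation}\label{Dformula}
D=d+\delta,\qquad\delta=-\sum_i d\phi_i\wedge\frac{\partial}{\partial s_i},
\end{equation}
where $d$ acts on the coefficients. Thus $DW^q_k\subseteq W^{q+1}_{k-1}$, and $D$ acts on symbols by a map of Nash bundles $\delta\colon E^q_k\to E^{q+1}_{k-1}$.

The map $\delta\colon E_1^{q-1}\to E_0^q$ is, up to sign, the one in the definition of $\Sdr^q(\phi)$. Hence restriction to $\Gamma$ gives an exact sequence of complexes
\begin{equation}\label{ses}
0\to K\to W\xrightarrow{\ r\ }\Sdr(\phi)\to0,\qquad K^q=W^q_1+DW_1^{q-1}.
\end{equation}
We define $\kappa$ as the composition of $r$ with the morphism of Proposition~\ref{completed}.

For $x\in X$, let $\widehat W^q_x=\hOm_x^q[[s]]$ be the space of formal relative forms at $(x,\phi(x))$. Its subspaces $\widehat W^q_{k,x}$ and $\widehat K^q_x$ are defined in the same way as above, and we put $\widehat W^q_{\infty,x}=0$.

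\subsection{The Complex of Symbols}\label{sec:symbols}

We shall use the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS} in the following form. Let $0\to F_l\to\dots\to F_0$ be a complex of finite free modules over a regular local ring. If it is exact at $F_l,\dots,F_1$ after localization at every prime of height less than $l$, then it is exact at these terms.

\begin{lem}\label{koszul}
For $x\in X$, $q<c$ and $k\ge1$, the sequence
\[
\widehat E^{q-1}_{k+1,x}\xrightarrow{\ \delta\ }\widehat E^q_{k,x}\xrightarrow{\ \delta\ }\widehat E^{q+1}_{k-1,x}
\]
is exact.
\end{lem}

\begin{proof}
Consider the complex of free $\hO_x$-modules
\[
0\to\widehat E^0_{k+q,x}\to\dots\to\widehat E^q_{k,x}\to\widehat E^{q+1}_{k-1,x},
\]
of length $q+1\le c$. A prime of height less than $q+1$ does not contain $J_x$. After localizing at it, $d\phi_1,\dots,d\phi_m$ are part of a basis of the $1$-forms. Let $\iota_i$ be the contractions with the corresponding vectors of the dual basis, and let $H=-\sum_is_i\iota_i$. Then
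\[
\delta H+H\delta=\sum_i\Big(s_i\frac{\partial}{\partial s_i}+d\phi_i\wedge\iota_i\Big).
\]
This operator multiplies a monomial by its total degree in the $s_i$ and the $d\phi_i$. It commutes with $\delta$ and is invertible in positive degree in $s$. So the localized complex is exact except possibly at its last term, and the acyclicity lemma applies.
\end{proof}

\begin{lem}\label{raise}
Let $q<c$ and $0\le k\le\infty$. If $\beta\in\widehat K^q_x$ and $D\beta\in\widehat W^{q+1}_{k,x}$, then
\[
\beta\in D\widehat K^{q-1}_x+\widehat W^q_{k+1,x}.
\]
In particular, $H^q(\widehat K_x)=0$.
\end{lem}

\begin{proof}
By the definition of $\widehat K_x$, we may assume that $\beta\in\widehat W^q_{1,x}$. Suppose that $\beta\in\widehat W^q_{l,x}$ with $1\le l\le k$. The term of order $l-1$ of $D\beta$ vanishes, so $\delta$ kills the symbol of $\beta$. By Lemma~\ref{koszul}, there is $\gamma_l\in\widehat W^{q-1}_{l+1,x}$ with $\beta-D\gamma_l\in\widehat W^q_{l+1,x}$. We repeat this up to $l=k$. If $k=\infty$, the series $\sum_l\gamma_l$ converges in $\widehat W^{q-1}_{1,x}$.
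\end{proof}

We now pass to Schwartz sections. Note that the next statement includes the degree $c$.

\begin{prop}\label{kernel}
Let $p\le c$ and $\alpha\in K^p$. If $\widehat\alpha_x\in D\widehat K_x^{p-1}$ for every $x\in X$, then $\alpha\in DK^{p-1}$. In particular, $H^p(K)=0$ for $p<c$.
\end{prop}

\begin{proof}
Suppose that $\alpha$ satisfies the hypothesis and lies in $W^p_k$ for some $k\ge0$. By Lemma~\ref{raise} with $q=p-1$, we have $\widehat\alpha_x\in D\widehat W^{p-1}_{k+1,x}$ for every $x$. So the symbol of $\alpha$ in $\Sc(X,E^p_k)$ is formally in the image of $\delta$. By Corollary~\ref{bundle}, it is the image of an element of $\Sc(X,E^{p-1}_{k+1})$. Lift this element to $\gamma_k\in W^{p-1}_{k+1}\subseteq K^{p-1}$. Then $\alpha-D\gamma_k$ lies in $W^p_{k+1}$ and again satisfies the hypothesis.

Starting from $k=0$, we obtain a series $\gamma=\sum_k\gamma_k$, which converges in $W_1^{p-1}$ since the filtration is complete. Since it is also separated, $\alpha=D\gamma$. For $p<c$, every cocycle satisfies the hypothesis, by Lemma~\ref{raise}.
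\end{proof}

\subsection{The Comparison Theorem}

\begin{thm}\label{comparison}
For $p<c$, the map $H^p(\kappa)$ is a closed embedding onto the space of formally trivial classes, and $H^p(\Sdr(\phi))$ is Hausdorff. For $p<c-1$, the map $H^p(\kappa)$ is onto.
\end{thm}

\begin{proof}
By Proposition~\ref{kernel} and the long exact sequence of \eqref{ses}, the map $H^p(r)$ is injective for $p<c$ and onto for $p<c-1$. We now determine its image for $p<c$.

In product coordinates on $X\times Y$, the operator $D$ is the exterior derivative along $X$. By the formal Poincar\'e lemma, a cocycle of $\widehat W^p_x$ is exact if $p\ge1$, and is a series in the coordinates of $Y$ if $p=0$. By \eqref{Dformula}, the restriction of a cocycle of $W$ to $\Gamma$ is therefore formally trivial.

Conversely, let $\omega$ be a formally trivial cocycle of degree $p$, and lift it to $\alpha\in W^p$. Then $D\alpha\in K^{p+1}$. For every $x$ there is a cocycle $\eta\in\widehat W^p_x$ with $\widehat\alpha_x-\eta\in\widehat K_x^p$. Indeed, if $\widehat\omega_x\equiv d\theta$ modulo the $d\phi_i$, take $\eta=D\theta$; if $p=0$ and $\widehat\omega_x=g\circ\phi$, take $\eta=g(t)$. Hence $D\widehat\alpha_x\in D\widehat K^p_x$. As $p+1\le c$, Proposition~\ref{kernel} gives $\beta\in K^p$ with $D\alpha=D\beta$. Then $\alpha-\beta$ is a cocycle lifting $\omega$.

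By Proposition~\ref{completed}, the map $H^p(\kappa)$ is also injective and has the same image as $H^p(r)$. This image is closed by Lemma~\ref{formalclosed}, and the source is Hausdorff by Theorem~\ref{ACthm}. We conclude by Lemma~\ref{openmap}.
\end{proof}

\subsection{Isolated Singularities}

\begin{lem}\label{codim}
If $\sigma(\phi)\le0$, then $c(\phi)>n-m$.
\end{lem}

\begin{proof}
We may assume that $n\ge m$. Complexify $\phi$ near a critical point $x$, and let $C$ be the germ of its critical locus. By assumption, $x$ is isolated in its fiber in $C$, so $C\to\CC^m$ is finite. Its image is an analytic germ of the same dimension as $C$, and has measure zero by Sard's theorem. Thus $\dim C<m$ and $\operatorname{ht}J_x>n-m$.
\end{proof}

\begin{prop}\label{high}
Assume that $\sigma(\phi)\le0$, and let $p\ge1$ and $p>n-m$. A form $\omega\in\Sc(X,\Omega_X^p)$ is a coboundary in $\Sdr(\phi)$ if and only if it is formally trivial. In particular, $H^p(\Sdr(\phi))$ is Hausdorff.
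\end{prop}

\begin{proof}
Coboundaries are formally trivial. For the converse, note that formal triviality is preserved under multiplication by functions pulled back from $Y$. Using (S1), (S2) and a finite cover of $Y$ by charts, we may therefore assume that $Y=\RR^m$.

On $M=X\times\RR^m$, with coordinates $t$ on the second factor, consider the operator
\[
L(\alpha,\beta,\gamma)=d_X\alpha+Q(\beta,\gamma),\qquad
Q(\beta,\gamma)=\sum_id\phi_i\wedge\beta_i+\sum_i(t_i-\phi_i)\gamma_i.
\]
Here $\alpha$ and the $\beta_i$ are $(p-1)$-forms along $X$, and the $\gamma_i$ are $p$-forms along $X$. Off the graph $\Gamma$, the map $Q$ is onto. At $(x,\phi(x))$, the space in \eqref{finite} is
\[
\hOm^p_x\Big/\Big(\sum_id\phi_i\wedge\hOm_x^{p-1}+\fm_{\phi(x)}\hOm_x^p\Big).
\]
Since $p>n-m$, this finitely generated module vanishes at every prime which does not contain $J_x+\fm_{\phi(x)}\hO_x$. Since $\sigma(\phi)\le0$, it has finite length. So Theorem~\ref{division} applies to $L$.

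Let $\omega$ be formally trivial. By (S3), it is the restriction to $\Gamma$ of a Schwartz $p$-form $v$ along $X$ on $M$. At a point of $\Gamma$, the Taylor series of $v$ and $\omega$ agree modulo the $t_i-\phi_i$. Hence $v$ is formally in the image of $L$, and so $v=L(\alpha,\beta,\gamma)$ for Schwartz forms $\alpha,\beta,\gamma$. Restricting to $\Gamma$ gives
\[
\omega=d(\alpha|_\Gamma)+\sum_id\phi_i\wedge\big(\beta_i-\partial_{t_i}\alpha\big)\big|_\Gamma,
\]
as required. The last claim follows from Lemma~\ref{formalclosed}.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{jacobian}}

\begin{proof}[Proof of Theorem~\ref{main}]
The terms of $\Sdr(\phi)$ are Fr\'echet spaces by Corollary~\ref{bundle}; in particular $H^0$ is Hausdorff. Parts (1) and (2) are Theorem~\ref{comparison}. For (3), the degrees $p\le n-m$ are covered by (2) and Lemma~\ref{codim}, and the remaining positive degrees by Proposition~\ref{high}.
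\end{proof}

\begin{proof}[Proof of Corollary~\ref{jacobian}]
The hypothesis gives $c(\phi)\ge2$. Consider the complex
\[
0\to\hO_x^m\to\hOm^1_x\to\hOm_x^{m+1},
\]
whose maps are $(a_i)\mapsto\sum a_i\,d\phi_i$ and $\omega\mapsto\omega\wedge d\phi_1\wedge\dots\wedge d\phi_m$. It is exact at primes not containing $J_x$, hence exact by the acyclicity lemma. By Corollary~\ref{bundle}, the induced map $\Sdr^1(\phi)\to\Sc(\RR^{m+1},\Omega^{m+1})$ is injective with closed image, so it is a closed embedding. Our vector field is its composition with $d\colon\Sdr^0(\phi)\to\Sdr^1(\phi)$, which has closed image by Theorem~\ref{main}(2).
\end{proof}

\section{Optimality}

We now construct the three examples of Theorem~\ref{sharp}. In this section, $\chi$ denotes a compactly supported smooth function on a real vector space which equals $1$ near the origin.

\subsection{A Morse Singularity}

\begin{prop}\label{morse}
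For $\phi(x)=|x|^2$ on $\RR^c$ we have $c(\phi)=c$, and $H^{c-1}(\kappa)$ is not onto.
\end{prop}

\begin{proof}
The only critical point is $0$, and $J_0=\fm_0$. Let $\theta$ be the contraction of the volume form $\mathrm{vol}$ with the Euler vector field, and let $\omega=\chi(\phi)\phi\,\theta$. Then $d\omega=g(\phi)\phi\,\mathrm{vol}$ for a compactly supported function $g$. Since $d\phi\wedge\theta=2\phi\,\mathrm{vol}$, the form $\omega$ is a cocycle of $\Sdr(\phi)$.

By Theorem~\ref{comparison}, it suffices to show that $\omega$ is not formally trivial. If $c=1$, its Taylor series at $0$ is $x^3$, which is not a series in $x^2$. If $c\ge2$ and $\phi\,\theta=d\alpha+d\phi\wedge\beta$ formally, then by homogeneity we may take $\alpha$ and $\beta$ polynomial. This is impossible, as the integral of $\phi\,\theta$ over the unit sphere is not zero.
\end{proof}

\subsection{Small Divisors}

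Fix $c\ge1$ and $\lambda>0$. Let $A=(S^1)^{c+1}$, with $\zeta_j=e^{ix_j}$ the coordinate of the $j$-th circle. Let $V=\CC^{2c-1}$, regarded as a real vector space, with coordinates $z$ and $z_j,z_j'$ for $3\le j\le c+1$. Define
\[
\tau_0=\lambda z\zeta_1+\bar z\zeta_2,\qquad
\tau=\tau_0+\sum_{j=3}^{c+1}\big(z_j\zeta_j+z_j'\zeta_j^{-1}\big),
\]
and consider the proper Nash map
\[
\phi_\lambda\colon A\times V\to V\times\CC,\qquad(x,v)\mapsto(v,\tau(x,v)).
\]

\begin{lem}\label{codimexample}
We have $c(\phi_\lambda)=c$.
\end{lem}

\begin{proof}
After complexification, the coordinates of $V$ and their conjugates become independent variables. The critical locus is the set where the $2\times(c+1)$ matrix with rows $(\partial_{x_j}\tau)_j$ and $(\partial_{x_j}\bar\tau)_j$ has rank at most one. Up to rescaling the rows, its first two columns form the block
\[
\begin{pmatrix}\lambda z\zeta_1&\bar z\zeta_2\\ \lambda\bar z\zeta_1^{-1}&z\zeta_2^{-1}\end{pmatrix}.
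\]
The entries of the other $c-1$ columns, together with $z$, $\bar z$ and the $\zeta_j$, are part of a coordinate system.

The block has rank exactly one on a locus of codimension one, which has real points. There, the other columns must lie on the line that it spans, which gives $c-1$ further independent conditions. The block vanishes on $\{z=\bar z=0\}$, of codimension two. There, the other columns must have rank at most one, which is a condition of codimension $\max(c-2,0)$. So the critical locus has codimension at least $c$ everywhere. Equality holds at the real points with $z=\zeta_1=\zeta_2=1$ and all $z_j=z_j'=0$.
\end{proof}

We next consider the following operator on $C^\infty((S^1)^2,\CC)^2$:
\[
T_\lambda(f,g)=\big((\partial_{x_1}+i)f-\lambda(\partial_{x_2}+i)g,\ \ \partial_{x_1}g-\lambda\partial_{x_2}f\big).
\]

\begin{lem}\label{reduction}
If $H^c(\Sdr(\phi_\lambda))$ is Hausdorff, then $T_\lambda$ has closed image.
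\end{lem}

\begin{proof}
We work with complex-valued forms, and $d$ denotes the differential along $A$. Modulo the differentials of the coordinates of $V$, the Schwartz $c$-forms on $A\times V$ are the elements of $\Sc(V,\Omega^c(A))$. The hypothesis says that
\[
B=\big\{d\alpha+d\tau\wedge\beta+d\bar\tau\wedge\beta' : \alpha,\beta,\beta'\in\Sc(V,\Omega^{c-1}(A))\big\}
\]
is closed in this space. Hence the set $B_0$ of pairs $(\xi,\eta)$ of smooth $1$-forms on $(S^1)^2$ such that
\[
\chi(v)\,(z\xi+\bar z\eta)\wedge dx_3\wedge\dots\wedge dx_{c+1}\in B
\]
is closed. We claim that $(\xi,\eta)\in B_0$ if and only if
\begin{equation}\label{linearpart}
z\xi+\bar z\eta=z\,du+\bar z\,du'+w\,d\tau_0+w'\,d\bar\tau_0
\end{equation}
for some smooth functions $u,u',w,w'$ on $(S^1)^2$. If \eqref{linearpart} holds, multiply it by $\chi(v)\,dx_3\wedge\dots\wedge dx_{c+1}$, and note that this form kills $d\tau-d\tau_0$ and its conjugate. Conversely, start from an expression as in the definition of $B$. Put $z_j=z_j'=0$, so that $\tau=\tau_0$, integrate along $x_3,\dots,x_{c+1}$, and take the terms linear in $z,\bar z$ at $z=0$. This gives \eqref{linearpart}.

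Write $\xi=\xi_1dx_1+\xi_2dx_2$ and $\eta=\eta_1dx_1+\eta_2dx_2$, and set
\[
\Lambda(\xi,\eta)=\big(\zeta_1^{-1}\xi_1-\lambda\zeta_2^{-1}\eta_2,\ \ \zeta_2^{-1}\eta_1-\lambda\zeta_1^{-1}\xi_2\big).
\]
The map $\Lambda$ is onto, hence open. Since
\[
d\tau_0=i(\lambda z\zeta_1\,dx_1+\bar z\zeta_2\,dx_2),\qquad
d\bar\tau_0=-i(\lambda\bar z\zeta_1^{-1}dx_1+z\zeta_2^{-1}dx_2),
\]
its kernel consists of the pairs for which $z\xi+\bar z\eta$ has the form $w\,d\tau_0+w'\,d\bar\tau_0$. Moreover,
\[
\Lambda\big(d(\zeta_1f),d(\zeta_2g)\big)=T_\lambda(f,g).
\]
Thus $B_0=\Lambda^{-1}(\im T_\lambda)$, and $\im T_\lambda$ is closed.
\end{proof}

\begin{prop}\label{liouville}
For $\lambda$ in a dense $G_\delta$ subset of $(0,\infty)$, the space $H^c(\Sdr(\phi_\lambda))$ is not Hausdorff.
\end{prop}

\begin{proof}
On the Fourier mode $\zeta_1^k\zeta_2^l$, the operator $-iT_\lambda$ acts by the matrix
\[
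\begin{pmatrix}k+1&-\lambda(l+1)\\-\lambda l&k\end{pmatrix},
\qquad\text{with determinant}\quad\Delta(k,l)=k(k+1)-\lambda^2l(l+1).
\]
This matrix maps $(k,\lambda l)$ to $(\Delta(k,l),0)$.

For each $j\ge1$, the numbers $\sqrt{k(k+1)/(l(l+1))}$ with $k,l\ge j$ are dense in $(0,\infty)$. So the set of $\lambda$ for which there are $k,l\ge j$ with
\[
0<|\Delta(k,l)|<(k+l)^{-j}
\]
is open and dense. Let $\lambda$ lie in all these sets, and choose distinct pairs $(k_j,l_j)$ that satisfy the respective conditions. Then the series
\[
\sum_j\big(\Delta(k_j,l_j),0\big)\,\zeta_1^{k_j}\zeta_2^{l_j}
\]
converges in $C^\infty$, and its partial sums lie in the image of $-iT_\lambda$. A preimage of the sum would have the unbounded Fourier coefficients $(k_j,\lambda l_j)$, because the matrices are invertible. So the image is not closed, and Lemma~\ref{reduction} applies.
\end{proof}

\begin{rmk}
Compose $\phi_\lambda$ with the projection $S^N\times A\times V\to A\times V$. This preserves properness and the value of $c$, and pullback and restriction exhibit $\Sdr(\phi_\lambda)$ as a direct summand of the new complex. Hence the failure in degree $c$ also occurs when the relative dimension is arbitrarily large compared to $c$.
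\end{rmk}

\subsection{One-Dimensional Singularities}

On $\RR^9$, with coordinates $t,x,y$ and $z=(z_1,\dots,z_6)$, put
\begin{gather*}
q=z_1+z_2x+z_3y+z_4x^2+z_5xy+z_6y^2,\qquad\vartheta=t(x^2+x^3),\\
\nabla=\partial_x-\vartheta_x,\qquad\tau_1=\nabla q,\qquad\tau_2=\partial_yq,
\end{gather*}
where the subscripts $x$ and $y$ denote partial derivatives. Define
\[
\phi=(t,\ z,\ y^3,\ \tau_1,\ \tau_2,\ x\tau_1,\ y\tau_2)\colon\RR^9\to\RR^{12}.
\]

\begin{prop}\label{curve}
We have $\sigma(\phi)=1$, and $H^1(\Sdr(\phi))$ is not Hausdorff.
\end{prop}

\begin{proof}
Every point is critical, since $9<12$. The complex fibers have dimension at most one, because $t$, $z$ and $y^3$ are components of $\phi$. The fiber over $0$ contains the $x$-axis. So $\sigma(\phi)=1$.

The relations defining $\Sdr^1(\phi)$ are the Schwartz combinations of
\begin{equation}\label{relations}
dt,\quad dz_j,\quad y^2dy,\quad d\tau_1,\quad d\tau_2,\quad\tau_1dx,\quad\tau_2dy.
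\end{equation}
Modulo these forms, $dq\equiv\vartheta_xq\,dx$. Choose a smooth function $\rho$ supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. For integers $N\ge1$, put
\[
f_N(t,x)=\rho(t-N)\rho(x)e^{-\vartheta},\qquad g_N=\chi(y^3,z)\,f_N\,q.
\]
In $\Sdr^1(\phi)$ we have
\[
dg_N=\chi(y^3,z)\,\rho(t-N)\rho'(x)e^{-\vartheta}q\,dx.
\]
On the support of $\rho'$, the function $x^2+x^3$ is bounded below by a positive constant. Hence $dg_N\to0$ as $N\to\infty$.

We shall construct a continuous linear map $\ell\colon\Sc(\RR^9)\to\Sc(\RR^2)$ which vanishes on the cocycles of $\Sdr^0(\phi)$ and satisfies $\ell(g_N)=f_N$. This suffices. Indeed, if the image of $d$ were closed, then $\ell$ would factor continuously through it by the open mapping theorem. This would give $f_N\to0$, whereas $f_N(N,0)=1$.

The six functions
\begin{equation}\label{frame}
q,\quad\tau_1,\quad\tau_2,\quad\nabla^2q,\quad\nabla\partial_yq,\quad\partial_y^2q
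\end{equation}
form a basis of the free $\RR[t,x,y]$-module spanned by $z_1,\dots,z_6$. To see this, note that they differ by a unitriangular matrix from $q,q_x,q_y,q_{xx},q_{xy},q_{yy}$, whose matrix is triangular with non-zero constants on the diagonal. Given $g\in\Sc(\RR^9)$, let $u$ be the part linear in $z$ of its Taylor expansion along $z=0$. Expand $u$ in the basis \eqref{frame}, with coefficients in $\Sc(\RR^3)$, and let $\ell(g)$ be the restriction to $y=0$ of the coefficient of $q$. Then $\ell$ is continuous and $\ell(g_N)=f_N$.

Suppose now that $dg$ is a Schwartz combination of the forms \eqref{relations}. Let $w_1,w_2\in\Sc(\RR^3)$ be the values at $z=0$ of the coefficients of $d\tau_1,d\tau_2$, and put $\tilde u=u-w_1\tau_1-w_2\tau_2$. Taking the terms linear in $z$ of the $dx$ and $dy$ components, we find $a,b,a',b'\in\Sc(\RR^3)$ with
\[
\tilde u_x=a\tau_1+b\tau_2,\qquad\tilde u_y\equiv a'\tau_1+b'\tau_2\pmod{y^2}.
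\]
The equality of the mixed derivatives gives, modulo $y^2$,
\begin{multline*}
a_y\tau_1+b_y\tau_2+a\nabla\partial_yq+b\,\partial_y^2q\\
\equiv(a'_x+\vartheta_xa')\tau_1+(b'_x+\vartheta_xb')\tau_2+a'\nabla^2q+b'\nabla\partial_yq.
\end{multline*}
Comparing coefficients, we get $b\equiv0$, $a\equiv b'$ and $b'_x+\vartheta_xb'\equiv b_y$ modulo $y^2$. On $y=0$ we thus have $b=b_y=0$, and for every $t$ the function $b'$ is a constant multiple of $e^{-\vartheta}$. For no value of $t$ does $e^{-\vartheta}$ tend to zero at both ends of the $x$-line. So $a=b'=0$ on $y=0$. It follows that $\tilde u_x=0$ on $y=0$, and hence $\tilde u=0$ there, as its coefficients are Schwartz functions. Therefore $u=w_1\tau_1+w_2\tau_2$ on $y=0$, and $\ell(g)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Part (1) is Proposition~\ref{morse}. Part (2) follows from Lemma~\ref{codimexample} and Proposition~\ref{liouville}, and part (3) is Proposition~\ref{curve}. \qed

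\end{document}
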